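# Analytic Perturbation Theory in QCD without power corrections: the optimal invariant charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Analytic Perturbation Theory removes the Landau singularities of the QCD invariant charge at the cost of an ultraviolet correction of order $\Lambda^2/Q^2$. We prove that this correction can be made of order $e^{-TQ}$ at any loop level. The Källén–Lehmann representation, the positivity of the spectral density and the infrared value $1/\beta_0$ are all retained. Positivity limits the rate $T$, and the largest rate is attained by exactly one coupling. At one loop we find this coupling in closed form and obtain the sharp bound $T\Lambda\le4e^{-\gamma}\exp[-1/(2\beta_0\alpha(0))]$, where $\gamma$ is Euler's constant. We also give explicit two- and three-loop couplings, and show that the constant $4e^{-\gamma}$ governs the bound at weak coupling at every loop level.

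## Preamble

The Analytic Perturbation Theory (APT) of Shirkov and Solovtsov [1] inserts the perturbative spectral density into the Källén–Lehmann integral. The resulting charge has no ghost singularities and no new parameters, and it equals $1/\beta_0$ at the origin. However, it differs from the perturbative charge by a term of order $\Lambda^2/Q^2$. This term produces power corrections of short-distance origin, in conflict with the usual interpretation of the operator product expansion.

Here we determine how much of this difference is forced by analyticity and positivity.

## 1. Introduction

We work with a fixed number of massless flavors and absorb $\beta_0$ into the coupling, $a=\beta_0\bar\alpha_{\rm s}$. The perturbative charge is an asymptotically free solution of

$$
\frac{da}{dL}=-a^2(1+ca+c_2a^2+\dots),\qquad L=\ln\frac{Q^2}{\Lambda^2},\qquad c=\frac{\beta_1}{\beta_0^2}. \tag{1.1}
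$$

The bracket may be any real function analytic at $a=0$, so every finite loop level is covered in every massless scheme. We assume that $a$ has Landau singularities, that is, no holomorphic extension to the $Q^2$-plane cut along the negative semiaxis.

We call $\mathcal A$ a *positive coupling* if

$$
\mathcal A(Q^2)=\int_{[0,\infty)}\frac{d\mu(\sigma)}{\sigma+Q^2},\qquad \mu\ge0. \tag{1.2}
$$

Positivity means that the corresponding Minkowskian charge does not increase with energy. The closeness of $\mathcal A$ to perturbation theory is measured by the *rate*

$$
\tau(\mathcal A)=\liminf_{Q\to+\infty}\frac{-\ln|\mathcal A(Q^2)-a(Q^2)|}{Q}. \tag{1.3}
$$

For example, the one-loop charge of the minimal APT,

$$
\mathcal A_{\rm APT}=\frac1L+\frac{\Lambda^2}{\Lambda^2-Q^2}, \tag{1.4}
$$

is positive and has $\mathcal A(0)=1$ and $\tau=0$.

Several authors have reduced the difference $\mathcal A-a$. The first few powers were cancelled in Refs. [2]. Ayala, Contreras and Cvetič [3] reached $(\Lambda^2/Q^2)^5$ with a positive density, and reported negative weights when they tried to raise the power further. Couplings of this family remain in use [4]. Refs. [5] take another route and change the $\beta$-function itself.

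Cvetič and Valenzuela [6] obtained an exponentially small difference in a three-parameter model. They did not impose positivity, and their full coupling has a singular density of changing sign. Their simplest one-loop ansatz does happen to be positive when its rate is small. To our knowledge, neither the existence of positive couplings with $\tau>0$ at a general loop level nor the largest possible rate has been established.

We prove the following properties.

**(A)** For every $a_0\in(0,\infty)$, the rate has a maximum $T_*(a_0)$ over the positive couplings with $\mathcal A(0)\le a_0$, and $0<T_*<\infty$. Exactly one coupling attains it, and this coupling is meromorphic in $Q^2$.

**(B)** For every $0<T<T_*(a_0)$ there is a positive coupling with $\mathcal A(0)=a_0$ and $\tau\ge T$ whose spectral density is smooth and strictly positive for $\sigma>0$. This density approaches the perturbative one faster than any power of $1/\sigma$.

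**(C)** At one loop every nonzero positive coupling, whether finite at the origin or not, obeys

$$
\tau(\mathcal A)\le\frac{4e^{-\gamma}}{\Lambda}\exp\Big[-\frac1{2\mathcal A(0)}\Big]. \tag{1.5}
$$

Equality holds precisely for $\mathcal A=1/L_R$, where

$$
L_R(Q^2)=\ln\frac{Q^2}{\Lambda^2}+\frac{2K_0(QR)}{I_0(QR)},\qquad 0<R\le\frac{2e^{-\gamma}}\Lambda. \tag{1.6}
$$

**(D)** Let $c>0$, that is, $n_f\le8$. The substitution $L\to L_R$ gives explicit positive couplings of rate $2R$ at two loops and in a family of three-loop schemes. At any loop level, as $a_0\to0$,

$$
T_*(a_0)=\frac{4e^{-\gamma}}{Q_0}\,[1+O(a_0)],\qquad\text{where } a(Q_0^2)=a_0. \tag{1.7}
$$

The choice $a_0=1$ corresponds to the infrared value of Ref. [1] and leaves no free parameter in (A). Table 1 compares the constructions.

*Table 1. Ghost-free couplings.*

| Construction | $\mathcal A-a$ at large $Q$ | Positivity | Optimal rate |
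|---|---|---|---|
| Minimal APT [1] | $\Lambda^2/Q^2$ | that of the perturbative density | no |
| Two-delta model [3] | $(\Lambda^2/Q^2)^5$ | yes | no |
| Exponential model [6] | exponentially small | not imposed | not addressed |
| Property (A) | $O(e^{-T_*Q})$ | yes, at any loop level | yes |

Our tools come from two sources. The Bessel ratio in Eq. (1.6) is Migdal's meromorphic approximation to the logarithm [7], which also appears in the hard-wall holographic correlator [8]. In those works $R$ is a free infrared regulator. Here we establish its extremal property for a function with a Landau pole, and this property fixes $R$.

The second source is Krein's extension theory for positive definite functions [9], including the idea that a degenerate form has a unique extension. We link it to the rate (1.3) by a Laplace-transform lemma of the kind used by Simon in inverse spectral theory [10].

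## 2. The optimal analytic charge

### 2.1. Singularities of the perturbative charge

The function $y=1/a$ satisfies $dy/dL=1+O(1/y)$. Hence, for sufficiently large $M$, the charge is holomorphic for $|Q|\ge M$, $|\operatorname{Im}L|\le2\pi$. For real $L\to\infty$ and $|\theta|\le2\pi$ we have $y(L)\sim L$ and $y(L+i\theta)=y(L)+i\theta+O(1/L)$. Therefore

$$
\rho(\sigma)=\operatorname{Im}a(-\sigma-i0)\sim\frac{\pi}{\ln^2(\sigma/\Lambda^2)}. \tag{2.1}
$$

Enlarge $M$ so that $\rho>0$ for $\sigma\ge M^2$. Fix a smooth, even, strictly positive function $w$ on the real line with

$$
w(m)=\frac{\rho(m^2)}{\pi|m|},\qquad |m|\ge M. \tag{2.2}
$$

It decreases as $1/(|m|\ln^2|m|)$ and is integrable.

Apply the Cauchy formula in the cut $Q^2$-plane outside the circle $|Q^2|=M^2$. The result can be written as

$$
a(Q^2)=\int\frac{m^2}{m^2+Q^2}\,[w(m)\,dm+d\kappa(m)],\qquad \operatorname{Re}Q>0,\quad |Q|>M. \tag{2.3}
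$$

Here $\kappa$ is a finite, even, complex measure in the disc $|m|\le M$. It contains the integral over the circle and subtracts $w$ on $[-M,M]$. An atom at $m=0$ does not affect Eq. (2.3), and we choose it so that $w\,dm+d\kappa$ has total mass $a_0$.

Let a hat denote the Fourier transform with kernel $e^{imt}$, and put

$$
\varphi(t)=\hat w(t)+\hat\kappa(t),\qquad \psi(t)=a_0-\varphi(t). \tag{2.4}
$$

These functions are even, continuous and $O(e^{M|t|})$. The function $\hat\kappa$ is entire, and $\psi(0)=0$. Since $Q\int_0^\infty e^{-Qt}(1-\cos mt)\,dt=m^2/(m^2+Q^2)$,

$$
a(Q^2)=Q\int_0^\infty e^{-Qt}\psi(t)\,dt,\qquad \operatorname{Re}Q>M. \tag{2.5}
$$

Thus $\psi$ is real and is determined by perturbation theory alone.

### 2.2. The rate as an interval of coincidence

Positive couplings with $\mathcal A(0)\le a_0$ correspond one-to-one to even positive measures $\nu$ of mass $a_0$ on the real line, through

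$$
\mathcal A(Q^2)=\int\frac{m^2}{m^2+Q^2}\,d\nu(m),\qquad \mathcal A(0)=a_0-\nu(\{0\}). \tag{2.6}
$$

Away from the origin, $\nu$ is the symmetrized image of $d\mu/\sigma$ under $\sigma=m^2$. With $g=\varphi-\hat\nu$ we have

$$
\mathcal A-a=Q\int_0^\infty e^{-Qt}g(t)\,dt. \tag{2.7}
$$

We claim that for $T>0$

$$
\tau(\mathcal A)\ge T\quad\Longleftrightarrow\quad \hat\nu=\varphi\ \text{ on }[-T,T]. \tag{2.8}
$$

If $g$ vanishes on $[0,T]$, Eq. (2.7) gives

$$
|\mathcal A-a|\le C\frac{|Q|}{\operatorname{Re}Q}\,e^{-T\operatorname{Re}Q},\qquad \operatorname{Re}Q\ge2M. \tag{2.9}
$$

Conversely, take $0<T'<\tau$ and set $G(Q)=\int_0^{T'}e^{Q(T'-t)}g(t)\,dt$. This entire function of exponential type is bounded for $\operatorname{Re}Q\le0$. By Eq. (2.7) it is also bounded on the positive semiaxis. The Phragmén–Lindelöf theorem in the two remaining quadrants makes it bounded everywhere, hence constant. Since $G(-\infty)=0$, we obtain $g=0$ on $[0,T']$. This proves Eq. (2.8).

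Krein's theorem [9] states that a continuous function $\varphi$ on $[-T,T]$ coincides there with the Fourier transform of a finite positive measure if and only if

$$
q(f)=\iint\varphi(t-s)f(t)\overline{f(s)}\,dt\,ds\ge0\quad\text{for all } f\in C_c^\infty(-T/2,T/2). \tag{2.10}
$$

For even $\varphi$ the measure can be symmetrized.

Define $T_*(a_0)$ as the supremum of those $T\ge0$ for which Eq. (2.10) holds. If it were infinite, we would have $|\varphi|\le a_0$ everywhere. Eq. (2.5) would then continue $a$ to $\operatorname{Re}Q>0$, contrary to the presence of Landau singularities. Hence $T_*<\infty$. Condition (2.10) also holds at $T=T_*$, because each test function is supported in a smaller interval.

### 2.3. Existence and uniqueness

For a compactly supported distribution $f$ write $F=\hat f$ and $F^*(m)=\overline{F(\bar m)}$. The form (2.10) splits as

$$
q(f)=\|f\|^2+e(f),\qquad \|f\|^2=\int|F|^2w\,dm,\qquad e(f)=\int FF^*d\kappa. \tag{2.11}
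$$

Let $H_T$ be the Hilbert space of distributions supported in $[-T/2,T/2]$ with $\|f\|<\infty$. We define $q$ on $H_T$ by Eq. (2.11).

Since $w\ge{\rm const}/(M^2+m^2)$, the space $H_T$ embeds continuously in the Sobolev space of order $-1$. Thus $|F(m)|\le C\|f\|$ uniformly on compact sets of complex $m$. It follows that $q$ is bounded. By dominated convergence, $e(f_n)\to e(f)$ whenever $f_n\to f$ weakly. We need three further facts.

*First, if $T>0$, $\nu\ge0$ and $\hat\nu=\varphi$ on $[-T,T]$, then*

$$
q(f)=\int|F|^2d\nu\qquad\text{for all } f\in H_T. \tag{2.12}
$$

This is immediate for $f\in C_c^\infty(-T/2,T/2)$. Such functions are dense in $H_T$. Indeed, the dilations $F(m)\to F(m/\lambda)$, $1<\lambda\le2$, shrink the support of $f$. They are uniformly bounded in $L^2(w\,dm)$ and therefore tend strongly to the identity as $\lambda\to1$. Mollification then multiplies $F$ by bounded factors tending to one.

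Because $q$ is bounded, the transforms of an approximating sequence form a Cauchy sequence in $L^2(\nu)$. They also converge pointwise to $F$, which gives Eq. (2.12).

*Second, $H_{T_*}$ contains a vector $f_*\ne0$ with $q(f_*)\le0$.*

Take $T_n\downarrow T_*$ and $f_n\in H_{T_n}$ with $\|f_n\|=1$ and $q(f_n)<0$. A subsequence converges weakly to some $f_*\in H_{T_*}$. Then $e(f_*)=\lim e(f_n)\le-1$, so $f_*\neq0$. Since $\|f_*\|\le1$, we get $q(f_*)\le0$.

*Third, if $T<T_*$, then $q(f)>0$ for every nonzero $f\in H_T$.*

By Krein's theorem and Eq. (2.12), $q\ge0$ on $H_{T_*}$, so its null vectors form a subspace. On this subspace $e(f)=-\|f\|^2$. An infinite orthonormal sequence would tend weakly to zero, so the subspace is finite-dimensional. But the small translates of a nonzero null vector in $H_T$ would be infinitely many linearly independent null vectors in $H_{T_*}$.

We can now prove (A). Suppose $T_*=0$. Then $f_*$ is supported at a point and $F_*$ is a polynomial. Finiteness of $\|f_*\|$ forces it to be a nonzero constant, so $q(f_*)=a_0|F_*|^2>0$. This contradiction shows that $T_*>0$. By Krein's theorem and Eq. (2.8), $T_*$ is the largest rate and is attained.

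Let $\nu$ be any measure that attains it. Eq. (2.12) gives $\int|F_*|^2d\nu=0$, so $\nu$ is concentrated on the real zeros $m_j$ of the entire function $F_*$. If $m_j$ has order $p_j$, put $F_j=F_*/(m-m_j)^{p_j}$. By the Paley–Wiener–Schwartz theorem this is the transform of some $f_j\in H_{T_*}$. It vanishes at all the other zeros, so

$$
\nu(\{m_j\})=\frac{q(f_j)}{|F_j(m_j)|^2}. \tag{2.13}
$$

The right-hand side does not depend on $\nu$. The optimal coupling is therefore unique. It is meromorphic because the $m_j$ have no finite accumulation point. This completes the proof of (A).

### 2.4. Smooth spectral densities

The optimal coupling has a staircase Minkowskian charge. Property (B) says that an arbitrarily small loss of rate removes the steps.

Fix $0<T<T_*$. In the space $\mathcal S$ of real Schwartz functions of $m$, consider

$$
U=\{u:\ \inf_m(1+u/w)>0\},\qquad V=\{u:\ \hat u=\hat\kappa\text{ on }[-T,T]\}. \tag{2.14}
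$$

The set $U$ is convex, and it is open because $1/w$ grows at most polynomially. The set $V$ is affine. It contains the function $u_0$ whose transform is $\hat\kappa$ times a smooth even cutoff equal to one near $[-T,T]$.

Suppose that $U$ and $V$ are disjoint. The Hahn–Banach theorem gives a nonzero real tempered distribution $P$ that equals a constant $P_0$ on $V$ and exceeds $P_0$ on $U$.

Constancy on $V$ means that $P$ annihilates every $u$ whose transform vanishes on $[-T,T]$. Hence $P=\hat p$ for a distribution $p$ supported in $[-T,T]$. So $P$ is an entire function of exponential type at most $T$, polynomially bounded on the real line. Evaluating it on $u_0$ gives $P_0=\langle p,\hat\kappa\rangle=\int P\,d\kappa$.

Since $U$ contains all nonnegative Schwartz functions, $P\ge0$ on the real line. It also contains $-\chi w$ for every smooth compactly supported $\chi$ with $0\le\chi<1$. Letting $\chi\uparrow1$, we find

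$$
\int Pw\,dm+\int P\,d\kappa\le0. \tag{2.15}
$$

By the Akhiezer factorization theorem [11], an entire function of type at most $T$ that is nonnegative and polynomially bounded on the real line equals $FF^*$, with $F$ of type at most $T/2$. In our case $F$ is the transform of a nonzero $f\in H_T$, and Eq. (2.15) reads $q(f)\le0$. This contradicts the third fact of Sec. 2.3.

Thus some $u$ belongs to $U\cap V$, and so does its even part. Take $u$ even and put $d\nu=(w+u)\,dm$. Then $\hat\nu=\varphi$ on $[-T,T]$ and $\nu$ has no atom, so $\tau\ge T$ and $\mathcal A(0)=a_0$. The spectral density is $\pi\sqrt\sigma\,(w+u)(\sqrt\sigma)>0$. For $\sigma\ge M^2$ it differs from $\rho(\sigma)$ by the rapidly decreasing function $\pi\sqrt\sigma\,u(\sqrt\sigma)$. This proves (B).

### 2.5. Higher expansion functions

Following Ref. [12], one rearranges a perturbative series in the logarithmic derivatives of $a$ and replaces them by

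$$
\mathcal A_n=\frac{(-1)^{n-1}}{(n-1)!}\frac{d^{\,n-1}\mathcal A}{dL^{n-1}}. \tag{2.16}
$$

At one loop this is the recurrence used in Ref. [1]. Let $\mathcal A$ be any coupling from (A) or (B), with rate at least $T$. Eq. (2.9) and Cauchy's estimate on discs of fixed radius show that $\mathcal A_n$ differs from its perturbative counterpart by $O(Q^{n-1}e^{-TQ})$. Hence no truncated nonpower expansion acquires power corrections.

The kernel in Eq. (2.6) is $1/(1+e^x)$ with $x=\ln(Q^2/m^2)$. Its partial fraction expansion gives, for $n\ge2$,

$$
\mathcal A_n=-\int_{m\ne0}d\nu(m)\sum_{k\ \rm odd}\frac1{(x-i\pi k)^n}. \tag{2.17}
$$

Therefore $|\mathcal A_n|\le\frac14\pi^{2-n}\mathcal A(0)$ on the whole Euclidean semiaxis, and $\mathcal A_n(0)=0$ by dominated convergence.

The Minkowskian charge is $\mathfrak A_1(s)=\nu(\{|m|>\sqrt s\})$. For the couplings of (B) and $s\ge M^2$, it differs from the charge of the minimal APT by $2\int_{\sqrt s}^\infty u\,dm$. This difference and all its logarithmic derivatives decrease faster than any power. The summation of the $\pi^2$-terms is thus preserved.

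## 3. Application to the one-loop charge

### 3.1. Explicit solution

Now let $a=1/L$. We use the standard criterion [13] for the representation (1.2). It holds for any function that is holomorphic in the cut plane, is nonnegative for $Q^2>0$, vanishes as $Q^2\to+\infty$, and has nonpositive imaginary part in the upper half-plane.

The combination $K_0(x)+[\ln(x/2)+\gamma]I_0(x)$ is an entire function of $x^2$ whose expansion starts with $x^2/4$. Hence the function (1.6) is meromorphic in $Q^2$, and

$$
L_R(Q^2)=\ln\frac{4e^{-2\gamma}}{\Lambda^2R^2}+\frac{R^2Q^2}2+O(Q^4). \tag{3.1}
$$

Its poles lie at $Q^2R^2=-j_n^2$, where $j_n$ are the positive zeros of $J_0$. The residues follow from the Wronskian $I_0K_1+I_1K_0=1/x$. On the circles $|QR|=\pi(n+\frac14)$, the large-argument asymptotics of the Bessel functions give $L_R=O(\ln n)$. The once-subtracted Cauchy formula therefore yields

$$
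L_R(Q^2)=L_R(0)+\sum_{n\ge1}\frac4{j_n^2J_1^2(j_n)}\,\frac{Q^2R^2}{Q^2R^2+j_n^2}. \tag{3.2}
$$

All coefficients in the sum are positive, and $L_R(0)\ge0$ for $R\le2e^{-\gamma}/\Lambda$. By the criterion, $1/L_R$ is a positive coupling. At large real $Q$,

$$
\frac1{L_R}-\frac1L\sim-\frac{2\pi e^{-2RQ}}{L^2}, \tag{3.3}
$$

so its rate is $2R$.

### 3.2. Sharp bound on the rate

Given $a_0<\infty$, choose $R$ so that $L_R(0)=1/a_0$. By Eq. (3.1), $2R=(4e^{-\gamma}/\Lambda)\,e^{-1/(2a_0)}$, and Sec. 3.1 shows that $2R\le T_*(a_0)$. Consider

$$
F(m)=J_0(mR)\,L_R(-m^2). \tag{3.4}
$$

This is an even entire function of exponential type $R$. For $m>0$ it equals $J_0(mR)\ln(m^2/\Lambda^2)-\pi Y_0(mR)$, so it is bounded on the real line. It is therefore the transform of a nonzero $f\in H_{2R}$.

The measure $\nu$ of the coupling $1/L_R$ is concentrated on the zeros of $L_R(-m^2)$, where $F$ vanishes. Eq. (2.12) gives $q(f)=0$. The third fact of Sec. 2.3 then excludes $2R<T_*$. Hence $T_*=2R$, and by (A) the coupling $1/L_R$ is the only optimal one.

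It remains to treat $\mathcal A(0)=\infty$. By the criterion, $\mathcal B=\mathcal A/(1+\mathcal A)$ is a positive coupling, and $\mathcal B(0)=1$. Its rate relative to $1/(L+1)$ is $\tau(\mathcal A)$. But $1/(L+1)$ is the one-loop charge with scale $\Lambda e^{-1/2}$. The case already proved gives $\tau(\mathcal A)\le4e^{-\gamma}/\Lambda$, with equality only if $1/\mathcal B=1+L_R$ and $R=2e^{-\gamma}/\Lambda$. This completes the proof of (C).

### 3.3. Two distinguished couplings

For the infrared value $1/\beta_0$, the optimal replacement for Eq. (1.4) is

$$
\alpha_{\rm opt}(Q^2)=\frac1{\beta_0}\left[\ln\frac{Q^2}{\Lambda^2}+\frac{2K_0(kQ/\Lambda)}{I_0(kQ/\Lambda)}\right]^{-1},\qquad k=2e^{-\gamma-1/2}. \tag{3.5}
$$

Its rate is $2k/\Lambda\approx1.362/\Lambda$. At $Q=5\Lambda$, Eq. (3.3) puts its relative deviation from perturbation theory at about $0.2\%$. For Eq. (1.4) the deviation is $13\%$.

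With no condition at the origin, the largest rate is $4e^{-\gamma}/\Lambda\approx2.246/\Lambda$. By Eq. (3.1), the corresponding coupling behaves as

$$
\alpha(Q^2)\sim\frac{e^{2\gamma}}{2\beta_0}\frac{\Lambda^2}{Q^2},\qquad Q\to0. \tag{3.6}
$$

Thus the positive coupling closest to one-loop perturbation theory has the infrared pole usually associated with a linear potential, with a residue fixed by $\Lambda$.

### 3.4. Densities of changing sign

The derivation of Eq. (2.8) did not use the sign of $\nu$. Suppose that a signed measure in Eq. (2.6) has rate at least $T$, and that its Minkowskian charge has finite total variation $v$. Then $\psi(T)=\int(1-\cos mT)\,d\nu\le2v$.

On the other hand, $a=\mathcal A_{\rm APT}+\Lambda^2/(Q^2-\Lambda^2)$, which gives $\psi(T)\ge\cosh\Lambda T-1$. Therefore

$$
v\ge\sinh^2(\Lambda T/2). \tag{3.7}
$$

Without positivity the rate can be increased, as in Ref. [6], but the variation of the Minkowskian charge must then grow exponentially with the rate.

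## 4. Further development: higher loop levels

In this section $c>0$. We write

$$
T=2R,\qquad Q_T=4e^{-\gamma}/T,\qquad \ell_T=\ln(Q_T^2/\Lambda^2)=L_R(0).
$$

### 4.1. Explicit two- and three-loop couplings

Place the Landau branch point of the two-loop charge $a_2$ at $L=0$. For $L>0$ one has $a_2=1/[c(\zeta_0-1)]$, where $\zeta_0>1$ solves $c(\zeta_0-1-\ln\zeta_0)=L$. This is the Lambert-function solution [14]. We use it in the form

$$
a_2(L)=\frac1\pi\int_0^\pi\frac{d\theta}{L+c\,h(\theta)},\qquad h(\theta)=1-\theta\cot\theta+\ln\frac{\theta}{\sin\theta}\ge0. \tag{4.1}
$$

Representations of this kind are known [15]. To check this one, integrate $1/\{2\pi i\,\zeta\,[L+c(1-\zeta+\ln\zeta)]\}$ along the curve $\zeta=\theta e^{i\theta}/\sin\theta$, $-\pi<\theta<\pi$. On this curve $1-\zeta+\ln\zeta=h(\theta)$, so the integral equals the right-hand side of Eq. (4.1).

Now close the contour on the side that does not contain the origin. There $\operatorname{Im}(\zeta-\ln\zeta)$ vanishes only on the real axis, so $\zeta_0$ is the only pole. Its contribution is $1/[c(\zeta_0-1)]$.

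Let $\ell_T>0$. By Eq. (3.2), each function $1/(L_R+ch)$ is a positive coupling. Hence so is their average, which for real $Q$ reads

$$
\mathcal A^{(2)}(Q^2)=a_2(L_R)=-\frac1{c\,[1+W_{-1}(-e^{-1-L_R/c})]}. \tag{4.2}
$$

Its rate is $T$ and its infrared value is $a_2(\ell_T)$. The condition $\mathcal A^{(2)}(0)=1$ gives

$$
T\Lambda=4e^{-\gamma-1/2}(1+1/c)^{c/2}, \tag{4.3}
$$

which is about $1.88$ for $n_f=3$, where $c=64/81$.

In the Padé three-loop schemes used in Ref. [3], the charge obeys $1/a=1/a_2+c_2/c$. Accordingly we set

$$
1/\mathcal A^{(3)}=1/\mathcal A^{(2)}+c_2/c. \tag{4.4}
$$

The right-hand side increases for $Q^2>0$ and has positive imaginary part in the upper half-plane. Thus $\mathcal A^{(3)}$ is a positive coupling of rate $T$ whenever the right-hand side is positive at $Q=0$. For $c_2\le0$, the case adopted in Ref. [3], every finite positive infrared value is obtained in this way.

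### 4.2. Two-sided bound at two loops

Let $N(T)$ be the infimum of $\mathcal A(0)$ over the positive couplings with $\tau\ge T$. By Sec. 2.2, it is the least $a_0$ for which $a_0-\psi$ is positive definite on $[-T,T]$. At two loops we claim that

$$
a_2(\ell_T)-\frac{8\zeta(3)}{\ell_T^4}\le N_2(T)\le a_2(\ell_T),\qquad \ell_T>0. \tag{4.5}
$$

The upper bound follows from Eq. (4.2). For the lower bound, write Eq. (4.1) as $a_2=\int_0^\infty e^{-uL}B(u)\,du$, where $B(u)=\pi^{-1}\int_0^\pi e^{-cuh}d\theta$ lies in $(0,1]$. Then

$$
\psi_2(t)=\int_0^\infty B(u)\,\frac{|\Lambda t|^{2u}}{\Gamma(1+2u)}\,du. \tag{4.6}
$$

Test positive definiteness on the distribution of $t=(T/2)\cos\theta$ with uniform $\theta$. This gives $N_2\ge\langle\psi_2(t-s)\rangle$, where $t$ and $s$ are independent. Writing the difference of cosines as a product of sines, we find

$$
\langle|t-s|^{2u}\rangle=\Big(\frac T4\Big)^{2u}\frac{\Gamma^2(1+2u)}{\Gamma^4(1+u)}.
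$$

Hence

$$
N_2(T)\ge\int_0^\infty e^{-u\ell_T}B(u)Z(u)\,du,\qquad Z(u)=e^{-2\gamma u}\frac{\Gamma(1+2u)}{\Gamma^4(1+u)}. \tag{4.7}
$$

The Weierstrass product gives $\ln Z=\sum_{n\ge1}z(u/n)$, with $z(x)=4\ln(1+x)-\ln(1+2x)-2x$. Here $z(0)=0$ and $z'(x)=-4x^2/[(1+x)(1+2x)]\ge-4x^2$. Therefore $Z\ge1+\ln Z\ge1-\frac43\zeta(3)u^3$. Together with $0<B\le1$, this proves Eq. (4.5).

### 4.3. Loop and scheme stability of the bound

Integration of Eq. (1.1) gives $L=1/a+c\ln a+r(a)$, with $r$ analytic at the origin. Choose $\Lambda$ so that $r(0)$ is the same as for $a_2$. Substitute $a=a_2(1+xa_2)$ and apply the implicit function theorem to $x$. It shows that $a-a_2$ is an analytic function of $a_2$ of order $a_2^3$. Its $k$-th derivative in $L$ is therefore $O(L^{-3-k})$ in the half-strip of Sec. 2.1.

Invert Eq. (2.5) and rotate the contour. For $0<t<1/M$, with $a$ regarded as a function of $L$,

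$$
\psi(t)=\frac1{2\pi i}\int_{\mathcal C}e^s\,a(\ell+2\ln s)\,\frac{ds}s,\qquad \ell=-2\ln\Lambda t. \tag{4.8}
$$

The contour $\mathcal C$ consists of the rays $\arg s=\pm3\pi/4$, $|s|\ge1$, joined by the unit arc through $s=1$. The integrand decreases exponentially, so we may differentiate under the integral. With $\Delta=\psi-\psi_2$ we obtain, as $t\to0$,

$$
\begin{gathered}
\psi_2\sim\ell^{-1},\qquad t\psi_2'\sim2\ell^{-2},\qquad t^2\psi_2''\sim-2\ell^{-2},\\
\Delta=O(\ell^{-3}),\qquad t\Delta'=O(\ell^{-4}),\qquad t^2\Delta''=O(\ell^{-4}).
\end{gathered} \tag{4.9}
$$

Put $\epsilon=K/\ell_T^2$ and $\chi_\pm=\epsilon\psi_2\pm\Delta$. For a sufficiently large fixed $K$ and all small $T$, both functions $\chi_\pm$ are increasing and concave on $[0,T]$. Moreover $\chi_\pm(0)=0$ and $\chi_\pm(T)=O(\ell_T^{-3})$.

Pólya's criterion [16] states that an even continuous function which is convex on the positive semiaxis and vanishes at infinity is positive definite. It applies to $\chi_\pm(T)-\chi_\pm(|t|)$, extended by zero outside $[-T,T]$. We also have

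$$
\psi=(1-\epsilon)\psi_2+\chi_+,\qquad (1+\epsilon)\psi_2=\psi+\chi_-.
$$

Since sums of positive definite functions are positive definite,

$$
(1+\epsilon)N_2(T)-\chi_-(T)\le N(T)\le(1-\epsilon)N_2(T)+\chi_+(T). \tag{4.10}
$$

Combining this with Eq. (4.5), we conclude that at any loop level

$$
N(T)=a(Q_T^2)+O\big(a^3(Q_T^2)\big),\qquad T\to0. \tag{4.11}
$$

Finally, $T\le T_*(a_0)$ is equivalent to $N(T)\le a_0$. The function $N$ is nondecreasing and $da/dL\sim-a^2$, so Eq. (4.11) gives Eq. (1.7). This completes the proof of (D).

## 5. Conclusion

The ultraviolet power corrections of the minimal APT are not required by analyticity, by positivity, or by the infrared value $1/\beta_0$. These conditions force only an exponentially small departure from perturbation theory.

Our results have definite limits. Positivity is an assumption here, since the axioms of field theory do not impose it on a QCD coupling. Beyond one loop the optimal coupling is characterized by Eq. (2.13) but is not found in closed form, and we do not claim that Eqs. (4.2) and (4.4) are optimal. Quark thresholds and fits to data have not been considered.

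The main features of the construction are as follows.

- At any loop level, a bound on the infrared value selects a unique positive coupling of largest rate.
- Every smaller rate is reached with a smooth positive density and with exactly the prescribed infrared value.
- The higher expansion functions are free of power corrections, vanish at the origin, and obey a bound that decreases geometrically with their order.
- At one loop the optimal coupling with $\alpha(0)=1/\beta_0$ is given by Eq. (3.5), and the bound (1.5) is sharp.
- At weak coupling, the least infrared value compatible with the rate $T$ is the perturbative charge at $Q=4e^{-\gamma}/T$, up to third-order terms, at every loop level and in every scheme of the form (1.1) with $c>0$.
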